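# Compact and unitary Lie superalgebras without Kac's classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azam and Neeb decomposed reductive Lie superalgebras into ideals, and used this to describe the real Lie superalgebras with a faithful finite dimensional unitary representation. Their description rests on classification theorems of Kac, Parker and Jakobsen. We give short proofs that use none of these. We also show that unitarity is equivalent to compactness together with one positivity condition. Two assertions in the original description are false as stated; we give counterexamples and prove the corrected versions.

## 1. Results

### 1.1. Notation

Lie superalgebras $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$ are finite dimensional over a field of characteristic zero. Ideals are graded, and "submodule" means $\mathfrak g_0$-submodule. We call $\mathfrak g$ *reductive* if it is a semisimple $\mathfrak g_0$-module. A real $\mathfrak g$ is *compact* if $e^{\operatorname{ad}\mathfrak g_0}$ generates a relatively compact subgroup of $\operatorname{Aut}\mathfrak g$. It is *unitary* if it embeds in some

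$$\mathfrak u(p|q)=\{X_0+X_1\in\mathfrak{gl}(p|q;\mathbb C): X_0^*=-X_0,\ X_1^*=-iX_1\}.$$

We use the following matrix algebras, named as in [AN].

- $\mathfrak{su}(m|n)$ is the supertraceless part of $\mathfrak u(m|n)$.
- $\hat{\mathfrak q}(n)$ consists of the matrices $\begin{pmatrix}a&b\\ b&a\end{pmatrix}$ in $\mathfrak u(n+1|n+1)$, and $\mathfrak q(n)$ is the ideal where $\operatorname{tr}b=0$. Thus $\hat{\mathfrak q}(n)=\mathfrak q(n)\oplus\mathbb R\Pi$, where $\Pi$ has $a=0$ and $b=e^{i\pi/4}\mathbf 1$.
- $\mathfrak c(n)$ consists of the elements of $\mathfrak{osp}(2|2n-2;\mathbb C)$ that commute with $v\mapsto\operatorname{diag}(j_1,j_{n-1})\bar v$. Here $j_k$ is the standard symplectic matrix of size $2k$, and the orthosymplectic form is $\operatorname{diag}(\mathbf 1_2,j_{n-1})$.

| algebra | even part | odd part | centre |
|---|---|---|---|
| $\mathfrak{su}(m\vert n)$, $m>n\ge1$ | $\mathbb R\oplus\mathfrak{su}(m)\oplus\mathfrak{su}(n)$ | $M_{m,n}(\mathbb C)$ | $0$ |
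| $\mathfrak c(n)$, $n\ge2$ | $\mathbb R\oplus\mathfrak{sp}(n-1)$ | $\mathbb C^{2n-2}$ | $0$ |
| $\mathfrak{su}(n\vert n)$, $n\ge2$ | $\mathbb R\oplus\mathfrak{su}(n)\oplus\mathfrak{su}(n)$ | $M_n(\mathbb C)$ | $\mathbb Ri\mathbf 1$ |
| $\mathfrak q(n)$, $n\ge2$ | $\mathbb R\oplus\mathfrak{su}(n+1)$ | $\mathfrak{su}(n+1)$ | $\mathbb Ri\mathbf 1$ |

It is standard and elementary that these algebras are compact, generated by their odd parts, and simple modulo their centres. The last two quotients are written $\mathfrak{psu}(n|n)$ and $\mathfrak{pq}(n)$.

The odd parts are irreducible over $\mathbb R$, with one exception. Indeed, each is an adjoint module or a simple complex module that is not self-dual, except for $\mathfrak{su}(2|2)$. There $M_2(\mathbb C)=\mathbb H\oplus i\mathbb H\cong\mathbb R^4\otimes\mathbb R^2$, with $\mathfrak{so}(4)$ acting on the first factor.

If $P$ is a space of $\mathfrak s_0$-invariant symmetric bilinear forms on $\mathfrak s_1$, let $\mathfrak s[P]=\mathfrak s\oplus P^*$ be the following central extension. The space $P^*$ is even and central, and the functional $Q\mapsto Q(x,y)$ is added to the bracket of odd elements $x,y$. We need two instances.

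- For a Lie algebra $\mathfrak k$, let $T\mathfrak k=\mathfrak k\otimes\Lambda(\xi)$, with $\xi$ odd. If $\mathfrak k$ is compact simple with Killing form $\kappa$, put $\tilde T\mathfrak k=(T\mathfrak k)[\mathbb R\kappa]$.
- The invariant symmetric forms on $\mathbb R^4\otimes\mathbb R^2$ correspond to symmetric $2\times2$ matrices. Let $P_1,P_2,P_3$ be the spaces of scalar, diagonal and all such matrices. Put $\mathfrak e_d=\mathfrak{psu}(2|2)[P_d]$.

For reductive $\mathfrak g$ with $\mathfrak g_0=[\mathfrak g_1,\mathfrak g_1]$, put

$$\mathfrak a=[\mathfrak g_0,\mathfrak g_1],\qquad \mathfrak b=\{x\in\mathfrak g_1:[\mathfrak g_0,x]=0\},\qquad \mathfrak z=\{x\in\mathfrak g_0:[x,\mathfrak g_1]=0\}.$$

Then $\mathfrak g_1=\mathfrak a\oplus\mathfrak b$, and $\mathfrak z$ is the even part of the centre of $\mathfrak g$. For a submodule $U\subseteq\mathfrak a$, put $\mathfrak g(U)=[U,\mathfrak g_1]\oplus U$.

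### 1.2. Statements

**Theorem A (Structure Theorem).** *Let $\mathfrak g$ be reductive with $\mathfrak g_0=[\mathfrak g_1,\mathfrak g_1]$. There is a decomposition $\mathfrak a=U_1\oplus\dots\oplus U_r$ with the following properties.*

1. *The $\mathfrak g(U_i)$ are pairwise commuting ideals, with centres $\mathfrak z\cap\mathfrak g(U_i)$. Every simple submodule of $\mathfrak a$ lies in some $U_i$.*
2. *$\mathfrak g=[\mathfrak g,\mathfrak g]\oplus\mathfrak b$ as vector spaces, $[\mathfrak g,\mathfrak g]=\mathfrak z+\sum_i\mathfrak g(U_i)$, and the summation map $\bigoplus_i\mathfrak g(U_i)\to\mathfrak g$ has central kernel.*
3. *Each $U=U_i$ is of one of two types.*
   - **(S)** *$\mathfrak g(U)=[U,U]\oplus U$, and its quotient by its centre is simple and reductive. The module $U$ has at most two simple summands, and $[A,A]\subseteq\mathfrak z$ for every proper submodule $A\subset U$.*
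   - **(T)** *$U$ is simple, $[U,U]\subseteq\mathfrak z$, and $\mathfrak k=[\mathfrak b,U]$ is a simple Lie algebra. The quotient of $\mathfrak g(U)$ by its centre is $T\mathfrak k$.*

**Theorem B.** *A compact simple Lie superalgebra with nonzero odd part is isomorphic to $\mathfrak{su}(m|n)$ with $m>n\ge1$, or to $\mathfrak c(n)$, $\mathfrak{psu}(n|n)$ or $\mathfrak{pq}(n)$ with $n\ge2$.*

**Theorem C.** *A real Lie superalgebra $\mathfrak g$ is unitary if and only if it is compact and some $\omega\in\mathfrak g_0^*$ satisfies $\omega([x,x])>0$ for all nonzero $x\in\mathfrak g_1$. In that case $\omega$ can be chosen to vanish on $[\mathfrak g_0,\mathfrak g_0]$.*

**Theorem D.** *Let $\mathfrak g$ be unitary with $\mathfrak g_0=[\mathfrak g_1,\mathfrak g_1]$, and let $I=\mathfrak g(U_i)$. In type (T), $I\cong\tilde T\mathfrak k$ with $\mathfrak k$ compact simple. In type (S), one of the following holds.*

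- **(a)** *$I\cong\mathfrak{su}(m|n)$ with $m>n\ge1$, or $I\cong\mathfrak c(n)$ with $n\ge2$. Then $I$ is a direct summand of $\mathfrak g$.*
- **(b)** *$I\cong\mathfrak{su}(n|n)$ with $n\ge2$, or $I\cong\mathfrak e_2$, or $I\cong\mathfrak e_3$. Then $[\mathfrak b,I]=0$.*
- **(c)** *$I\cong\mathfrak q(n)$ with $n\ge2$. If $[\mathfrak b,I]\neq0$, some $b\in\mathfrak b$ acts on $I$ as $\Pi$ does. Then $\Pi\mapsto b$ induces an embedding $\hat{\mathfrak q}(n)/\mathbb Ri\mathbf 1\hookrightarrow\mathfrak g/\mathfrak z$. It gives an embedding $\hat{\mathfrak q}(n)\hookrightarrow\mathfrak g$ exactly when $[b,b]=[\Pi,\Pi]$.*

*Conversely, every algebra in this list is unitary and occurs as such an ideal.*

### 1.3. Previous work and what is new

Theorem A is the Structure Theorem of Azam and Neeb [AN, §4], together with their description of its ideals. Over algebraically closed fields, closely related results are due to Elduque [E] and Serganova [S, Theorem 6.9]. Theorem B is derived in [AN, §2] from Kac's classification [K] (see also [SNR]) and Parker's classification of real forms [P]. Theorem D, apart from the corrections below, is [AN, §5]. The proof there also uses Kac's results on Killing forms and derivations, and Jakobsen's classification of unitary highest weight modules [J]. The necessity in Theorem C is in [AN, §3]; see also [NS].

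The proofs here are simpler in three ways.

- Two short lemmas replace the case analysis of triples of simple summands in the Structure Theorem. They work over any field of characteristic zero.
- A direct weight computation replaces the classifications of Kac and Parker.
- The sufficiency in Theorem C, which is new to my knowledge, replaces both Jakobsen's classification and the spin representation.

Beyond the properties of the matrix algebras listed above, we use only the Poincaré–Birkhoff–Witt (PBW) theorem and textbook facts about ordinary Lie algebras.

**Corrections.** The description in [AN, §5] cannot be proved exactly as stated. It omits $\mathfrak e_2$ and $\mathfrak e_3$, because the odd part of $\mathfrak{psu}(2|2)$ is taken there to be irreducible. It also asserts in case (c) that $[\mathfrak b,I]\ne0$ always yields an embedding $\hat{\mathfrak q}(n)\hookrightarrow\mathfrak g$. Section 6 gives counterexamples to both assertions. The Structure Theorem needs no correction.

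**Borrowed ideas.** Inclusion (1) below is also the starting point of [AN], and minimal ideals organise the approach of [S]. For simple superalgebras, the bound of two summands and the use of the bracket of a highest with a lowest weight vector go back to [K, SNR]. The three-dimensional central extension of $\mathfrak{psl}(2|2)$ is well known [IK, MM]. Section 4 combines the Gelfand–Naimark–Segal construction with an İnönü–Wigner contraction.

## 2. Proof of Theorem A

For submodules $A,B\subseteq\mathfrak g_1$, the space $[A,B]$ is an ideal of $\mathfrak g_0$, and the Jacobi identity gives

$$[[A,B],\mathfrak g_1]\subseteq[\mathfrak g_0,A]+[\mathfrak g_0,B].\tag{1}$$

In particular $[\mathfrak b,\mathfrak b]\subseteq\mathfrak z$.

Call a submodule $U\subseteq\mathfrak a$ *normal* if $[[U,\mathfrak g_1],\mathfrak g_1]\subseteq U$, that is, if $\mathfrak g(U)$ is an ideal. By (1), it suffices that $[[U,\mathfrak a],\mathfrak a]\subseteq U$. Intersections of normal submodules are normal.

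**Lemma 1.** *For any submodule $A\subseteq\mathfrak a$, the submodule $A^3:=[[A,A],\mathfrak g_1]\subseteq A$ satisfies $[A^3,\mathfrak g_1]\subseteq[A,A]$. Hence $A^3$ is normal.*

*Proof.* Write $\mathfrak g_1=A\oplus B$ as modules. By (1), $[A,A]$ maps $B$ into $A\cap B=0$. So $A^3=[[A,A],A]$ and
$$[A^3,B]\subseteq[[A,A],[A,B]]\subseteq[A,A].$$
Clearly also $[A^3,A]\subseteq[A,A]$. ∎

**Lemma 2.** *Let $\mathfrak a=U\oplus W$ as modules, with $U$ normal. Put $\mathfrak p=[U,\mathfrak g_1]$ and $\mathfrak r=[W+\mathfrak b,W+\mathfrak b]$. Then $\mathfrak g_0=\mathfrak p+\mathfrak r$, the space $\mathfrak r+W$ commutes with $\mathfrak g(U)=\mathfrak p+U$, and $W$ is normal.*

*Proof.* The first claim follows from $\mathfrak g_0=[\mathfrak g_1,\mathfrak g_1]$. We have $[\mathfrak p,\mathfrak g_1]\subseteq U$ by normality and $[\mathfrak r,\mathfrak g_1]\subseteq W$ by (1). Hence $[\mathfrak p,W]=[\mathfrak r,U]=0$ and $\mathfrak p\cap\mathfrak r\subseteq\mathfrak z$. As $\mathfrak g_0$ is reductive, $[\mathfrak p,\mathfrak r]\subseteq\mathfrak z\cap[\mathfrak g_0,\mathfrak g_0]=0$. Now $W=[\mathfrak g_0,W]=[\mathfrak r,W]$, so
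$$[U,W]=[U,[\mathfrak r,W]]\subseteq[\mathfrak r,[U,W]]\subseteq[\mathfrak r,\mathfrak p]=0.$$
Thus $[W,\mathfrak g_1]\subseteq\mathfrak r$, and $W$ is normal. ∎

**Parts 1 and 2.** In Lemma 2, any normal $N\supseteq U$ splits into the normal submodules $U$ and $N\cap W$. By induction, $\mathfrak a$ is a direct sum of minimal nonzero normal submodules $U_i$.

Apply Lemma 2 to $U=U_i$ and $W=\sum_{j\ne i}U_j$. It shows that the ideals $\mathfrak g(U_i)$ commute, and that $\mathfrak g_0$ acts on $\mathfrak g(U)$ through $\mathfrak p$. So $\mathfrak g(U)$ is reductive and has no odd centre. An element of $\mathfrak p$ that kills $U$ kills $\mathfrak g_1$, so the centre of $\mathfrak g(U)$ is $\mathfrak z\cap\mathfrak g(U)$.

The two formulas in part 2 follow from
$$[\mathfrak g,\mathfrak g]=\mathfrak g_0\oplus\mathfrak a,\qquad \mathfrak g_0=[\mathfrak b,\mathfrak b]+\sum_i[U_i,\mathfrak g_1].$$
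If $\sum x_i=0$ with $x_i\in\mathfrak g(U_i)$, then $x_i=-\sum_{j\ne i}x_j$ commutes with $\mathfrak g(U_i)$, so $x_i\in\mathfrak z$. Finally, if $M\subseteq\mathfrak a$ is simple, some $[U_i,\mathfrak g_1]$ acts nontrivially on it, and then $M=[[U_i,\mathfrak g_1],M]\subseteq U_i$.

**Part 3.** By Lemma 1 and minimality, either $U^3=U$ or $U^3=0$.

Suppose $U^3=U$. Lemma 1 gives $\mathfrak p=[U,U]$. Let $J$ be an ideal of $\mathfrak g(U)$. Its odd part $J_1$ is a submodule, and it is normal because $[[J_1,\mathfrak a],\mathfrak a]=[[J_1,U],U]\subseteq J_1$. So either $J_1=U$ and $J=\mathfrak g(U)$, or $J_1=0$ and $J$ is central. Thus $\mathfrak g(U)$ is simple modulo its centre.

For a proper submodule $A\subset U$, minimality gives $A^3=0$, that is, $[A,A]\subseteq\mathfrak z$. If $U$ had three or more simple summands, any two would lie in a proper submodule. This would give $[U,U]\subseteq\mathfrak z$, contrary to $U^3=U$. So $U$ has type (S).

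Suppose $U^3=0$. Then $[U,\mathfrak a]=[U,U]\subseteq\mathfrak z$, so every submodule of $U$ is normal, and $U$ is simple. Since $[\mathfrak p,U]=U$, we have $[\mathfrak b,U]\ne0$. For $b\in\mathfrak b$, the map $\operatorname{ad}b:U\to\mathfrak g_0$ is a module map. It is therefore zero or an isomorphism onto a simple ideal of $\mathfrak g_0$. Distinct simple ideals are nonisomorphic modules, so $\mathfrak k=[\mathfrak b,U]$ is a single simple ideal, and $U\cong\mathfrak k$. Hence $\mathfrak g(U)=\mathfrak k\oplus[U,U]\oplus U$ has type (T). ∎

**Comparison with [AN].** There one fixes a decomposition $\mathfrak a=\bigoplus\mathfrak a_j$ into simple modules and sets $J_s=\{j:[[\mathfrak a,\mathfrak a],\mathfrak a_j]\neq0\}$. By part 1, each $U_i$ is the sum of the $\mathfrak a_j$ it contains. By part 3, $j\in J_s$ exactly when $\mathfrak a_j$ lies in a $U_i$ of type (S), and then $U_i=\mathfrak a_j+\mathfrak a_{j'}$ in their notation. So our ideals of type (S) are their $\mathfrak g(j)=\mathfrak g(j')$, each counted once. Our ideals of type (T) are their ideals indexed by $J_a$, the complement of $J_s$.

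## 3. Proof of Theorem B

Let $\mathfrak s$ be compact and simple with $\mathfrak s_1\neq0$. Let $L=\mathfrak s\otimes\mathbb C$, with conjugation $x\mapsto\bar x$.

The algebra $L$ is simple. Otherwise $L=J\oplus\bar J$ for an ideal $J$, and $\mathfrak s\cong J$ is itself complex. For even $x$, both $\operatorname{ad}x$ and $i\operatorname{ad}x$ would then be semisimple with imaginary spectrum. So $\mathfrak s_0$ would be central, which is impossible.

Simplicity gives $L_0=[L_1,L_1]$ and $\mathfrak z=\mathfrak b=0$. By Theorem A, **$L_1$ has at most two simple summands, and every proper submodule of $L_1$ is abelian.**

Fix an invariant inner product on $\mathfrak s$, a maximal abelian subalgebra $\mathfrak t\subseteq\mathfrak s_0$, and a positive system. "Root" always means root of $L_0$, and "factor" means simple ideal of $L_0$. Weights are imaginary on $\mathfrak t$, so conjugation negates them. Write $(\cdot,\cdot)$ for the induced positive definite form on $i\mathfrak t^*$, and $\langle\nu,\alpha\rangle=2(\nu,\alpha)/(\alpha,\alpha)$. We use three standard facts.

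**(F1)** If $e$ is a highest and $f$ a lowest weight vector of simple modules $V$ and $V'$, then $e\otimes f$ generates $V\otimes V'$. Indeed, raising operators produce $e\otimes V'$, and lowering operators then produce everything.

**(F2)** Let $\theta$ be the highest root of a factor. Then $\langle\alpha,\theta\rangle\le1$ for all roots $\alpha\ne\theta$. Each simple coroot of the factor occurs in $\theta^\vee$ with a positive integer coefficient. Moreover, $\theta$ is a fundamental weight, except that $\theta=\varpi_1+\varpi_n$ in type $A_n$ and $\theta=2\varpi_1$ in type $C_n$ [B, Plates I–IX].

**(F3)** Let $V$ have highest weight $\lambda$ with $\langle\lambda,\theta\rangle\ge2$, and let $\alpha$ be a root with $\langle\lambda,\alpha\rangle\ge1$. Then $\lambda-\alpha-\theta$ is a weight of $V$. To see this, use the $\theta$-string through $\lambda$ if $\alpha=\theta$, and through $\lambda-\alpha$ otherwise.

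### Step 1. There is a simple submodule $V$ with $L_1=V+\bar V$

Suppose not. Then $L_1=V\oplus V'$ with $V,V'$ simple, and every simple submodule is self-conjugate. There is no isomorphism $\phi:V\to V'$, since the graphs of $\phi$ and $i\phi$ cannot both be self-conjugate. So highest weight vectors $e\in V$ and $f\in V'$ have distinct weights $\lambda$ and $\mu$. These are nonzero because $\mathfrak b=0$.

Since $L_0=[V,V']$, (F1) gives $[e,\bar f]\ne0$. So $\rho=\lambda-\mu$ is a root, and by symmetry we may assume it is positive. From $[\bar f,\bar f]=0$ we get $[[e,\bar f],\bar f]=0$. As $\bar f$ is a lowest weight vector, this forces $(\mu,\rho)=0$.

Hence $(\lambda,\rho)>0$, and so $[[e,\bar f],\bar e]\ne0$. Since $[e,\bar e]=0$, the Jacobi identity gives $[\bar e,\bar f]\ne0$. Thus $\sigma=\lambda+\mu=2\mu+\rho$ is a root. But then $\langle\lambda,\sigma\rangle>\langle\mu,\sigma\rangle>0$ are integers with sum $2$, a contradiction.

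### Step 2. One element determines the bracket

Let $e\in V$ be a highest weight vector, of weight $\lambda$, and put
$$H=[e,\bar e]\in\mathfrak t.$$
By (F1), $H$ generates $L_0=[V,\bar V]$ as an ideal. Call a simple root $\gamma$ *marked* if $\gamma(H)\neq0$. Every factor then has a marked root. A marked root satisfies $\langle\lambda,\gamma\rangle\ge1$, since otherwise its $\mathfrak{sl}_2$ kills $e$ and $\bar e$, and hence commutes with $H$.

Let $B$ be the complex bilinear extension of the inner product on $\mathfrak s_1$. The Jacobi identity gives $2\lambda(H)e=-[[e,e],\bar e]$. Pair this with $\bar e$. Since $\operatorname{ad}[e,e]$ is skew for $B$ and $B(e,\bar e)>0$, we get
$$\lambda(H)=0.\tag{2}$$
So the numbers $\gamma(H)\in i\mathbb R$, for simple $\gamma$, determine the action of $H$ on $V$ and on $\bar V$. As $H$ acts nontrivially, there is at least one factor.

**Claim.** *The following data determine $\mathfrak s$ up to isomorphism: the Dynkin diagram of $\mathfrak k=[\mathfrak s_0,\mathfrak s_0]$, the integers $\langle\lambda,\gamma\rangle$, whether $V=\bar V$, and the numbers $\gamma(H)$ up to a common nonzero real factor.*

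Rescaling $e$ multiplies all $\gamma(H)$ by an arbitrary positive number. Passing to $\bar V$, $\bar e$ and the opposite positive system changes their signs and preserves the other data. So for two algebras $\mathfrak s,\mathfrak s'$ with the same data, we may assume the numbers $\gamma(H)$ agree exactly.

Identify the two algebras $\mathfrak k$ compatibly with their simple roots. There is a $\mathfrak k$-isomorphism $\mathfrak s_1\to\mathfrak s_1'$ whose complexification takes $e$ to a multiple of $e'$. If $V\ne\bar V$, extend an isomorphism $V\to V'$ by conjugation. If $V=\bar V$, use that real modules with isomorphic complexifications are isomorphic. After real rescaling, this map takes $e\otimes\bar e$ to $e'\otimes\bar e'$. By (2) it intertwines $\operatorname{ad}H$ and $\operatorname{ad}H'$.

By (F1), the two equivariant maps $x\otimes y\mapsto\operatorname{ad}[x,y]|_{L_1}$ now agree on $V\otimes\bar V$. If $V\ne\bar V$, both vanish on $V\otimes V$ and $\bar V\otimes\bar V$. So they agree everywhere. Since $\mathfrak s_0$ acts faithfully on $\mathfrak s_1$ and is spanned by brackets of odd elements, the claim follows.

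It remains to find the possible data. The tool is the Jacobi identity for a vector $v\in V$ of weight $\nu$:
$$\nu(H)\,v=-[[\bar e,v],e]-[[e,v],\bar e].\tag{3}$$

### Step 3. The case $V\ne\bar V$

Here $[e,v]=0$, so (2) and (3) show:
$$\text{if $\nu$ is a weight of $V$ and $(\lambda-\nu)(H)\ne0$, then $\lambda-\nu$ is a root.}\tag{4}$$

Take a factor, with highest root $\theta$ and a marked root $\gamma$. If $\langle\lambda,\theta\rangle\ge2$, then $\lambda-2\theta$ and $\lambda-\gamma-\theta$ are weights by (F3). Then (4) gives $\theta(H)=(\gamma+\theta)(H)=0$, which is impossible. So $\langle\lambda,\theta\rangle=1$. By (F2), $\lambda$ restricts to the fundamental weight $\varpi_\gamma$ on this factor, and $\gamma$ is its only marked root.

Let $w$ be the longest element of the Weyl group of the factor. Then $\langle\lambda-w\lambda,\theta\rangle=2$. The root $\gamma$ occurs in $\lambda-w\lambda$, because $(\lambda,\lambda-w\lambda)>0$. So $\lambda-w\lambda$ is a root by (4), and it equals $\theta$ by (F2). Thus
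$$\theta=\varpi_\gamma+\varpi_{-w\gamma}.$$
By (F2), the factor has type $A$ or $C$, and $\gamma$ is its first node up to a diagram automorphism.

Now take two different factors, with marked roots $\gamma_1,\gamma_2$ and highest roots $\theta_1,\theta_2$. Applying (4) to the weights $\lambda-\gamma_1-\gamma_2$ and $\lambda-\theta_1-\gamma_2$ gives
$$\gamma_1(H)=\theta_1(H)=-\gamma_2(H).$$
Three nonzero numbers cannot be pairwise opposite, so there are at most two factors. If there are two, then $\gamma_1$ has coefficient $1$ in $\theta_1$. This excludes type $C_n$ with $n\ge2$, and the same holds for the second factor.

So $\mathfrak k$ is $\mathfrak{su}(m)$, $\mathfrak{sp}(m)$ or $\mathfrak{su}(m)\oplus\mathfrak{su}(n)$, with $m,n\ge2$. In each case $\mathfrak k$ determines all the data in the Claim, so there is at most one $\mathfrak s$. It must therefore be $\mathfrak{su}(m|1)$, $\mathfrak c(m+1)$, or $\mathfrak{su}(m|n)$ modulo its centre, respectively.

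### Step 4. The case $V=\bar V$

Represent the longest Weyl group element $w_0$ in the group generated by $e^{\operatorname{ad}\mathfrak s_0}$. The representative commutes with conjugation and preserves $B$. So it sends $e\mapsto c\bar e$ and $\bar e\mapsto\bar ce$ with $|c|=1$. Hence $w_0H=H$.

Let $\gamma$ be marked, and let $\theta$ be the highest root of its factor. Then $\gamma'=-w_0\gamma$ is a simple root of the same factor, and
$$\gamma'(H)=-\gamma(H),\qquad\theta(H)=0.$$
So $\gamma,\gamma',\theta$ are distinct and $\gamma'$ is marked. By (F2), $\langle\lambda,\theta\rangle\ge2$.

By (F3), $\nu=\lambda-\gamma-\theta$ is a weight, and $\nu(H)\ne0$. Since $\gamma+\theta$ is not a root, $[\bar e,v]=0$ in (3). So $[e,v]\ne0$. Its weight $\alpha=2\lambda-\gamma-\theta$ satisfies $\langle\alpha,\theta\rangle\ge4-1-2=1$, so $\alpha$ is a root of the same factor. Therefore
$$\theta-\alpha=2(\theta-\lambda)+\gamma$$
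is a nonnegative combination of simple roots. The same holds with $\gamma'$ in place of $\gamma$. As $\gamma\ne\gamma'$, the weight $\theta-\lambda$ is itself such a combination. Hence
$$(\theta-\lambda,\lambda)\ge0\ge(\theta-\lambda,\theta),$$
where the second inequality restates $\langle\lambda,\theta\rangle\ge2$. Subtracting gives $\lambda=\theta$.

No other factor can now contain a marked root, so there is only one factor. Since $\theta$ pairs positively with both $\gamma$ and $\gamma'$, (F2) shows that it has type $A_n$ with $n\ge2$. Its marked roots are exactly the two end nodes, and they take opposite values on $H$. By the Claim, $\mathfrak s\cong\mathfrak{pq}(n)$. ∎

## 4. Proof of Theorem C

If $\mathfrak g\subseteq\mathfrak u(p|q)$, then $\mathfrak g_0$ preserves the inner product $\operatorname{Re}\operatorname{tr}(X^*Y)$, so $\mathfrak g$ is compact. For odd $X$ we have $[X,X]=2iX^*X$. So $\omega=-i\operatorname{tr}$ has all the required properties.

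Conversely, let $\mathfrak g$ be compact and let $\omega$ be positive on all $[x,x]$ with $x\ne0$ odd. By averaging, we may assume that $\omega$ vanishes on $[\mathfrak g_0,\mathfrak g_0]$.

**An invariant Hermitian form.** Let $\mathcal U\supseteq\mathcal U_0$ be the complex enveloping algebras of $\mathfrak g$ and $\mathfrak g_0$. Let $\chi$ be the character of $\mathcal U_0$ extending $i\omega$. The rules
$$a^*=-a\quad(a\in\mathfrak g_0),\qquad x^*=-ix\quad(x\in\mathfrak g_1),\qquad (uv)^*=v^*u^*$$
define an antilinear involution of $\mathcal U$.

Let $\Lambda^+$ be the span of the antisymmetrised products of one or more elements of $\mathfrak g_1$. By PBW, $\mathcal U=\mathcal U_0\oplus\Lambda^+\mathcal U_0$. Since $[\mathfrak g_0,\Lambda^+]\subseteq\Lambda^+$, the second summand equals $\mathcal U_0\Lambda^+$ and is $*$-stable. Extend $\chi$ by zero on this summand to a functional $\varphi$. Then $\varphi(u^*)=\overline{\varphi(u)}$, and $\varphi(ua)=\varphi(u)\chi(a)$ for $a\in\mathcal U_0$.

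Hence $(u,v)=\varphi(v^*u)$ defines a Hermitian form on the finite dimensional module
$$M=\mathcal U\otimes_{\mathcal U_0}\mathbb C_\chi .$$
Its even and odd parts are orthogonal, and $(Xu,v)=(u,X^*v)$. So $M$ is a unitary representation whenever the form is positive definite.

**Positivity.** For $\varepsilon\ge0$, define $\mathfrak g^\varepsilon$ by keeping the bracket of two odd elements and multiplying all other brackets by $\varepsilon$. For $\varepsilon>0$, the map $a+x\mapsto\varepsilon a+\sqrt\varepsilon\,x$ is an isomorphism $\mathfrak g^\varepsilon\to\mathfrak g$. Apply the construction above to $\mathfrak g^\varepsilon$, with the same $\omega$.

Choose a basis $x_j$ of $\mathfrak g_1$ with $\omega([x_j,x_k])=2\delta_{jk}$. The products $x_S=x_{j_1}\cdots x_{j_s}$, for $S=\{j_1<\dots<j_s\}$, form a basis of $M$. Their Gram matrix is polynomial in $\varepsilon$, since it is computed by reordering products using the defining relations.

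At $\varepsilon=0$ the even part is central, and $\varphi$ factors through the Clifford algebra with relations $x_jx_k+x_kx_j=2i\delta_{jk}$. There $x_j^*x_j=1$, and $\varphi(x_S)=0$ for $S\ne\emptyset$. So the Gram matrix at $\varepsilon=0$ is the identity. It remains positive definite for small $\varepsilon>0$, which gives a unitary representation of $\mathfrak g$. Acting on $1\in M$ shows that its kernel lies in $\ker\omega\subseteq\mathfrak g_0$.

**Faithfulness.** Let $N$ be the common kernel of all finite dimensional unitary representations. The admissible $\omega$ form a nonempty open subset of $(\mathfrak g_0/[\mathfrak g_0,\mathfrak g_0])^*$, so $N\subseteq[\mathfrak g_0,\mathfrak g_0]$. Thus $N$ is a semisimple Lie algebra. Being a purely even ideal, it kills $\mathfrak g_1$. So $N\cap[\mathfrak g_1,\mathfrak g_1]$ is central in $N$, hence zero.

On the other hand, the compact Lie algebra $\mathfrak g/(\mathfrak g_1+[\mathfrak g_1,\mathfrak g_1])$ has a faithful unitary representation, so $N\subseteq[\mathfrak g_1,\mathfrak g_1]$. Therefore $N=0$, and a finite direct sum of unitary representations is faithful. ∎

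## 5. Proof of Theorem D

**The list.** Write $U=U_i$, and let $\mathfrak s$ be $I$ modulo its centre. By Theorem A, $\mathfrak s$ is either $T\mathfrak k$ with $\mathfrak k$ compact simple, or one of the algebras in Theorem B.

Write $I_0=[I_0,I_0]\oplus Z$, with $Z$ the centre of $I_0$. The $Z$-component of the bracket $U\times U\to I_0$ is invariant, and in both types its values span $Z$. It therefore identifies $Z^*$ with a space $P$ of invariant symmetric forms on $U$. By Theorem C, $P$ contains a positive definite form. If $U$ is irreducible, every invariant symmetric form is a multiple of this one, by diagonalisation. There are three cases.

- If $\mathfrak s=\mathfrak{su}(m|n)$ with $m>n$, or $\mathfrak s=\mathfrak c(n)$, then $\dim Z=1$. As $\mathfrak s_0$ already has a nonzero centre, $I=\mathfrak s$.

- If $\mathfrak s=\mathfrak{psu}(n|n)$ with $n\ge3$, $\mathfrak{pq}(n)$ or $T\mathfrak k$, then $\mathfrak s_0$ is semisimple. So $Z$ is the centre of $I$, and $I\cong\mathfrak s[P]$. Since $U$ is irreducible, there is only one possible $P$. Hence $I$ is $\mathfrak{su}(n|n)$, $\mathfrak q(n)$ or $\tilde T\mathfrak k$, respectively.

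- If $\mathfrak s=\mathfrak{psu}(2|2)$, then again $I\cong\mathfrak s[P]$. Each proper submodule $\mathbb R^4\otimes u$ is abelian in $\mathfrak s$, by Theorem A. So the bracket $[x\otimes u,y\otimes v]$ in $\mathfrak s$ is alternating in $u,v\in\mathbb R^2$, and $SL_2(\mathbb R)$ acts on $\mathfrak s$ by automorphisms. Using this action, we may assume that $P$ contains the identity matrix. A rotation then takes $P$ to $P_1$, $P_2$ or $P_3$. So $I$ is $\mathfrak e_1\cong\mathfrak{su}(2|2)$, $\mathfrak e_2$ or $\mathfrak e_3$.

**The action of $\mathfrak b$.** Each $b\in\mathfrak b$ kills $I_0$ and gives a module map $U\to I_0$. In case (a), a generator of $Z$ acts invertibly on $U$ and trivially on $I_0$. In case (b), both simple factors of $I_0$ act nontrivially on each simple summand of $U$, which is true of no simple summand of $I_0$. So $[\mathfrak b,I]=0$ in both cases. By Lemma 2, $\mathfrak g$ is then the sum of $I$ and its centraliser. In case (a) the sum is direct, because $I$ has zero centre.

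In case (c), the space of module maps $U\to I_0$ is one-dimensional and is spanned by $\operatorname{ad}\Pi$. So if $[\mathfrak b,I]\ne0$, some $b\in\mathfrak b$ acts on $I$ as $\Pi$ does. Extend the inclusion of $I=\mathfrak q(n)$ by $\Pi\mapsto b$. This injective linear map $\hat{\mathfrak q}(n)\to\mathfrak g$ preserves all brackets except possibly $[\Pi,\Pi]$. Both $[\Pi,\Pi]=2i\mathbf 1$ and $[b,b]$ lie in $\mathfrak z$, and $\mathfrak z\cap I=\mathbb Ri\mathbf 1$. This proves (c).

**Existence.** The algebras $\mathfrak{su}(m|n)$ and $\mathfrak q(n)$ are unitary by definition.

For $\mathfrak c(n)$, take a nonzero invariant functional $\omega$ on the even part. Then $\omega([\cdot,\cdot])$ is a nonzero invariant symmetric form on the irreducible odd part, so it is definite. Theorem C applies to $\omega$ or $-\omega$.

Theorem C also applies to $\mathfrak s[P]$ whenever $\mathfrak s$ is compact and $P$ contains a positive definite form. This covers $\mathfrak e_d$ and $\tilde T\mathfrak k$.

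Each listed algebra of type (S) is its own ideal $\mathfrak g(U)$. Finally, $\tilde T\mathfrak k$ is the ideal $\mathfrak g(U)$ of the unitary algebra $(T\mathfrak k\rtimes\mathbb R\partial_\xi)[\mathbb RQ]$, where $Q$ is any invariant inner product on the odd part. ∎

## 6. The two corrections are necessary

**The algebras $\mathfrak e_2$ and $\mathfrak e_3$.** They are unitary and generated by their odd parts, and each is its own ideal of type (S). Their centres have dimensions $2$ and $3$. Every algebra listed in [AN, §5] has centre of dimension at most $1$.

**The embedding of $\hat{\mathfrak q}(n)$.** For $n\ge2$, consider the unitary algebra
$$\mathfrak g=\mathfrak q(n)\oplus\mathbb R(\Pi,\Pi)\oplus\mathbb R(0,i\mathbf 1)\ \subseteq\ \hat{\mathfrak q}(n)\oplus\hat{\mathfrak q}(0).$$
It is generated by its odd part, and $\mathfrak b=\mathbb R(\Pi,\Pi)$ acts nontrivially on the ideal $\mathfrak q(n)$. The odd parts of $\mathfrak g$ and $\hat{\mathfrak q}(n)$ have the same dimension, so any embedding $\hat{\mathfrak q}(n)\to\mathfrak g$ would be surjective. But $\dim\mathfrak g=\dim\hat{\mathfrak q}(n)+1$.

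## References

[AN] S. Azam and K.-H. Neeb, *Finite dimensional compact and unitary Lie superalgebras*, arXiv:1407.4209. Section numbers and statements refer to the arXiv version.

[B] N. Bourbaki, *Lie Groups and Lie Algebras, Chapters 4–6*, Springer, 2002.

[E] A. Elduque, *Lie superalgebras with semisimple even part*, J. Algebra 183 (1996), 649–663.

[IK] K. Iohara and Y. Koga, *Central extensions of Lie superalgebras*, Comment. Math. Helv. 76 (2001), 110–154.

[J] H. P. Jakobsen, *The full set of unitarizable highest weight modules of basic classical Lie superalgebras*, Mem. Amer. Math. Soc. 111 (1994), no. 532.

[K] V. G. Kac, *Lie superalgebras*, Adv. Math. 26 (1977), 8–96.

[MM] T. Matsumoto and A. Molev, *Representations of centrally extended Lie superalgebra $\mathfrak{psl}(2|2)$*, arXiv:1405.3420.

[NS] K.-H. Neeb and H. Salmasian, *Lie supergroups, unitary representations, and invariant cones*, arXiv:1012.2809.

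[P] M. Parker, *Classification of real simple Lie superalgebras of classical type*, J. Math. Phys. 21 (1980), 689–697.

[S] V. Serganova, *Quasireductive supergroups*, Contemp. Math. 544 (2011), 141–159.

[SNR] M. Scheunert, W. Nahm and V. Rittenberg, *Classification of all simple graded Lie algebras whose Lie algebra is reductive. I*, J. Math. Phys. 17 (1976), 1626–1639.
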